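\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ALGO}{\mathrm{ALG_o}}
\newcommand{\ALGC}{\mathrm{ALG_c}}
\newcommand{\ALGF}{\mathrm{ALG_f}}

\title{A Short Proof of the Prophet Inequality\\ for the Two-Sided Game of Googol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-sided game of Googol, $n$ cards with a number on each side are laid out in random order, each with a random side up. A player turns them over one at a time and may stop once, keeping the number just uncovered. Correa, Cristi, Epstein and Soto proved that a mixture of three stopping rules earns in expectation at least a fraction $\frac{4-5\ln 2}{5-6\ln 2}\approx 0.63518$ of the expected largest hidden number. This implies the same guarantee for the prophet secretary problem with one sample from each distribution.

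We give a short, self-contained proof of their theorem, for the same algorithm and with the same constant. It rests on two observations. First, the event that a given number is the largest on the table when it is uncovered is independent of the order of the cards. This replaces the analysis of random arrival times and moving windows by a direct count. Second, the resulting inequalities, one for each rank, all follow from comparing a concave function with one of its secant lines. The first observation also gives their bound of $0.45292$ on the probability of selecting the largest hidden number.
\end{abstract}

\section{Introduction}

The game of Googol asks a player to turn over numbered cards in random order and to stop on the largest number \cite{F89}. In the \emph{two-sided} game of Correa, Cristi, Epstein and Soto \cite{CCES20,CCES22}, each card carries two numbers, and a fair coin decides which of them is shown to the player in advance. In the \emph{secretary} variant the player tries to stop on the largest hidden number. In the \emph{prophet} variant, the expected number obtained is compared with the expected largest hidden number.

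The game models optimal stopping with very little data. The prophet inequality of Krengel and Sucheston \cite{KS77} and its random-order version, the prophet secretary problem \cite{EHLM17}, assume that the values come from known independent distributions. Azar, Kleinberg and Weinberg \cite{AKW14} proposed giving the player only samples, and Wang \cite{W18} showed that one sample per distribution yields the optimal ratio $1/2$ in adversarial order. If each value and its sample are written on one card, with ties broken at random, then conditioning on the unordered pairs produces the two-sided game. Guarantees for the game therefore carry over to the single-sample problem. In this way Correa et al.\ obtained the ratio $0.63518>1-1/e$ in random order, which is the main result of \cite{CCES20}.

Later work has improved the secretary variant. Nuti and Vondr\'ak \cite{NV23} raised the success probability from $0.45292$ to $0.5009$. Li \cite{L26} recently gave a computer-assisted proof of the bound $0.5024\ldots$, which is optimal for comparison-based algorithms, and asked whether those methods can also improve the expected-value guarantee. For the prophet variant, we know of no proof of the ratio $0.63518$ other than that of Correa et al.

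\subsection{Our results}

We give a simpler proof of that ratio. The original proof\footnote{Our comparisons refer to the arXiv version of \cite{CCES20}. The journal version \cite{CCES22} reports the same constants.} uses eight lemmas. It embeds the game in continuous time, develops a stopping criterion for moving windows and a conditional independence statement for arrival times, and derives the distribution of each of three algorithms. It then completes a truncated series and bounds it, treating ranks $1$ and $2$ directly and the other ranks by induction.

Our proof uses three short lemmas and no arrival times. Call a value a \emph{record} if it is the largest on the table at the moment it is revealed. Whatever the order of the cards, a given value is a record for exactly one orientation of the cards that carry it or a larger value. Conditioning on this event thus leaves the order uniform, and the next record simply lies on the next of those cards. This handles the two moving window algorithms together. The remaining estimate for rank $i$ is an upper bound on a concave function at the point $1/i$, and a single secant line gives it for all $i$. The slope of that line determines the mixing probability, and its intercept then determines the ratio.

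Several ingredients come from earlier work. The index $k$ defined below and the distribution of the largest hidden value are due to Wang \cite{W18}. From \cite{CCES20} we take the algorithms, the plan of proving approximate stochastic dominance, the conditioning used for the full window algorithm, and the monotonicity of the sequence $G(k)$ in Lemma~\ref{lem:weights}. Passing from one record to the next is a classical approach to the secretary problem \cite{D63}. Counting last and second-to-last candidates, as we do in Section~\ref{sec:secretary}, is the method of Nuti and Vondr\'ak \cite{NV23}. Our contributions are the record lemma (Lemma~\ref{lem:record}) and the secant argument. All steps, including the borrowed ones, are proved here. We do not revisit the separate result of \cite{CCES20} for large $k$.

\subsection{Preliminaries and notation}

\paragraph{The game.} An instance consists of $n$ cards carrying $2n$ distinct non-negative values, one on each side. Independent fair coins choose the side of each card that starts face up. Let $\UU$ be the set of values that start face up and $\DD$ the set of the others, which we call \emph{hidden}. The player sees $\UU$. The cards are then flipped in a uniformly random order $\sigma$, independent of the coins, and each flipped card stays flipped. After each flip the player may stop and take the value just revealed. A player who never stops receives $0$. The name of an algorithm also denotes the value it receives.

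\paragraph{Ranks.} Let $Y_1>\dots>Y_{2n}$ be the values, and let $k\ge 2$ be the smallest index such that $Y_k$ shares its card with a larger value. Then $Y_1,\dots,Y_{k-1}$ lie on different cards, and each is the larger value of its card. For $j\le k$, let $C_j$ be the set of cards carrying $Y_1,\dots,Y_j$, and put
\[
m_j=|C_j|=\min\{j,k-1\}.
\]
Both sides of the card of $Y_k$ are at least $Y_k$. So at every moment some value at least $Y_k$ is face up, and
\begin{equation}\label{eq:max}
\PP(\max\DD\ge Y_k)=1,\qquad \PP(\max \DD\ge Y_i)=1-2^{-i}\quad\text{for } 1\le i<k.
\end{equation}

\section{The algorithms and statement of the results}

The three basic algorithms of \cite{CCES20} are the following.

\paragraph{Open moving window ($\ALGO$).} Stop as soon as the revealed value is the largest of the $n$ values now face up.

\paragraph{Closed moving window ($\ALGC$).} Stop as soon as the revealed value is the largest of the $n$ values now face up and also exceeds the other side of its own card.

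\paragraph{Full window ($\ALGF$).} Stop as soon as the revealed value exceeds $\max\UU$.

\medskip
None of them can take a value below $Y_k$. For $r\in[0,1]$, the algorithm $\ALG^*_r$ runs $\ALGF$ with probability $r$, and each of $\ALGO$ and $\ALGC$ with probability $(1-r)/2$. We prove the two theorems below. The second is the main one, and its proof does not use the first.

\begin{thm}[\cite{CCES20}]\label{thm:secretary}
In every instance, $\PP(\ALGC=\max\DD)\ge \ln 2-\frac12(\ln 2)^2\approx 0.45292$.
\end{thm}

\begin{thm}[\cite{CCES20}]\label{thm:prophet}
Let
\[
r^*=\frac{3-4\ln 2}{5-6\ln 2}\approx 0.27037
\qquad\text{and}\qquad
\alpha=\frac{1+r^*}{2}=\frac{4-5\ln 2}{5-6\ln 2}\approx 0.635184.
\]
In every instance, $\E(\ALG^*_{r^*})\ge\alpha\,\E(\max\DD)$.
\end{thm}

For the analysis, let all the cards be flipped even after the player stops. A \emph{record} is a hidden value that is the largest face-up value just after it is revealed. Only $Y_1,\dots,Y_k$ can be records. Successive records increase, because a revealed value stays face up. In these terms, $\ALGO$ takes the first record, and $\ALGC$ takes the first record other than $Y_k$. Let $R_j$ be the event that $Y_j$ is a record.

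\begin{lem}[Record lemma]\label{lem:record}
Let $1\le j\le k$.
\begin{enumerate}[(a)]
\item The event $R_j$ has probability $2^{-m_j}$ and is independent of $\sigma$.
\item On $R_j$, a value larger than $Y_j$ is hidden if and only if its card comes after the card of $Y_j$. The first such value to be revealed, if there is one, is the next record.
\item Given $R_j$, the value $Y_j$ is the last record with probability $1/m_j$. For each $i<j$, the next record is $Y_i$ with conditional probability at most $1/m_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\sigma$. The event $R_j$ says that $Y_j$ is hidden and that all larger values are face down just after it is revealed. This is automatic for a value on the back of $Y_j$. Each of the other $m_j-1$ cards of $C_j$ carries exactly one larger value. For that value to be face down, it must be in $\UU$ if its card comes before that of $Y_j$, and in $\DD$ if its card comes after. So $R_j$ prescribes exactly the $m_j$ coins of $C_j$, and $\PP(R_j\mid\sigma)=2^{-m_j}$. This proves (a) and the first claim of (b). When the first larger value is revealed after $Y_j$, all other values above $Y_j$ are still face down, so it is the next record.

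By (a), the order of the cards of $C_j$ is still uniform given $R_j$. The card of $Y_j$ is last in this order with probability $1/m_j$, and it is immediately followed by any specified other card with probability $1/m_j$. Together with (b), this gives (c). The only case of strict inequality is when $Y_i$ is on the back of $Y_j$, where the probability is $0$.
\end{proof}

\section{The probability of selecting the maximum}\label{sec:secretary}

As a first use of the lemma we treat the secretary variant. Write $H_s=\sum_{\ell=1}^s 1/\ell$, with $H_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:secretary}]
By Lemma~\ref{lem:record}(b), a record is the last one exactly when it equals $\max\DD$. Let $X$ be the number of records among $Y_1,\dots,Y_{k-1}$. These are the last $X$ records, so $\ALGC=\max\DD$ whenever $X=1$.

Fix $j<k$ and condition on $R_j$. The number $\ell$ of cards of $C_j$ that follow $Y_j$ is uniform on $\{0,\dots,j-1\}$. The record $Y_j$ is last if $\ell=0$. It is second-to-last if $\ell\geq 1$ and the first of these $\ell$ cards reveals the largest of their hidden values, which has probability $1/\ell$ given $\ell$. Hence $Y_j$ is last with probability $1/j$ and second-to-last with probability $H_{j-1}/j$. It follows that
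\[
\PP(X=1)=\PP(X\ge1)-\PP(X\ge2)=\sum_{j=1}^{k-1}\frac{1-H_{j-1}}{j2^j}
\ge\sum_{j=1}^{\infty}\frac{1-H_{j-1}}{j2^j}=\ln 2-\frac{(\ln2)^2}{2}.
\]
The inequality holds because the terms with $j\ge2$ are non-positive. The last step uses the series $\sum_{j\ge1} x^j/j=-\ln(1-x)$ and $\sum_{j\ge1} H_{j-1}x^j/j=\frac12\ln^2(1-x)$ at $x=1/2$.
\end{proof}

\section{The expected value}

To prove Theorem~\ref{thm:prophet}, we show that $\ALG^*_{r^*}$ takes each $Y_i$ with $i<k$ with probability at least $\alpha2^{-i}$, and that it stops with probability at least $\alpha$. Everything is expressed through the weights and tail sums
\[
w_j=\frac{1}{m_j2^j}\quad(1\le j\le k),\qquad\qquad T_i=\sum_{j=i+1}^k w_j\quad(0\le i<k).
\]

\subsection{The basic algorithms}

We analyze $\ALGO$ and $\ALGC$ together through $\ALG^*_0$, which chooses between them with a fair coin.

\begin{lem}\label{lem:basic}
For $1\le i<k$,
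\begin{align*}
\PP(\ALG^*_0=Y_i)&\ge 2^{-i}-T_i, & \PP(\ALG^*_0\text{ stops})&=T_0,\\
\PP(\ALGF=Y_i)&\ge \tfrac12(w_i+T_i), & \PP(\ALGF\text{ stops})&=\tfrac12.
\end{align*}
\end{lem}

\begin{proof}
Call a record \emph{admissible} unless it is $Y_k$ and the coin chose $\ALGC$. By Lemma~\ref{lem:record}(a), $Y_j$ is an admissible record with probability $2^{-j}$ for every $j\le k$; for $j=k$ the coin supplies the missing factor $1/2$. Any record that follows another is larger than $Y_k$, hence admissible. So $\ALG^*_0$ stops exactly when there is a last record and it is admissible. It takes $Y_i$ exactly when $Y_i$ is a record that does not immediately follow an admissible record $Y_j$, $j>i$. The coin is independent of the game, so Lemma~\ref{lem:record}(c) gives the first line.

Let $N\le k-1$ be the number of values above $\max\UU$. Then $\PP(N\ge j)=2^{-j}$ for $j<k$, and $\ALGF$ stops exactly when $N\geq1$. Given $N=j\ge1$, it takes whichever of $Y_1,\dots,Y_j$ is revealed first, each with probability $1/j$. Since $w_{k-1}\ge w_k$,
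\[
\PP(\ALGF=Y_i)=\sum_{j=i}^{k-1}\frac{\PP(N=j)}{j}=\frac12\sum_{j=i}^{k-2}w_j+w_{k-1}\ge\frac12\sum_{j=i}^{k}w_j.\qedhere
\]
\end{proof}

\subsection{The combined algorithm}

From now on let $L=\ln 2$.

\begin{lem}\label{lem:weights}
We always have $T_0\ge 11/16$. If $k\ge3$, then for $1\le i<k$,
\[
2^iT_i\le 6L-4+\frac{3-4L}{i}.
\]
\end{lem}

\begin{proof}
As a function of $k$, the sum $T_0$ equals $G(k)=\sum_{j<k}\frac1{j2^j}+\frac1{(k-1)2^k}$. We have
\[
G(2)=\frac34,\qquad G(3)=\frac{11}{16},\qquad G(k+1)-G(k)=\frac{k-3}{k(k-1)2^{k+1}}.
\]
So from $k=3$ onward, $G$ is non-decreasing from $11/16$ to its limit $\sum_{j\ge1}\frac1{j2^j}=L$. This proves the first claim. For $k\ge 3$ it also gives
\[
2^iT_i\le 2^i\Big(L-\sum_{j=1}^i\frac1{j2^j}\Big)=\sum_{s\ge1}\frac{2^{-s}}{i+s}=\varphi(1/i),
\qquad\text{where}\quad \varphi(x)=\sum_{s\ge1}2^{-s}\frac{x}{1+sx}.
\]
Every term of $\varphi$ is concave on $[0,1]$. The same display shows that $\varphi(1)=2L-1$ and $\varphi(1/2)=4L-5/2$, and the line through these two points is $6L-4+(3-4L)x$. A concave function is at most its secant line outside the open interval between the two points of intersection. No number $1/i$ lies in $(1/2,1)$, so the second claim follows.
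\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Write $r=r^*$ and $\ALG=\ALG^*_{r}$. Since $r\le 3/11$ (equivalently, $L\ge 9/13$), Lemmas~\ref{lem:basic} and~\ref{lem:weights} give
\begin{equation}\label{eq:stop}
\PP(\ALG\ge Y_k)\ge\PP(\ALG\text{ stops})\ge\frac{11}{16}(1-r)+\frac r2\ge\frac{1+r}{2}=\alpha.
\end{equation}

Next we show that
\begin{equation}\label{eq:point}
\PP(\ALG=Y_i)\ge\alpha2^{-i}\qquad\text{for }1\le i<k.
\end{equation}
If $k=2$, all three algorithms take $Y_1$ whenever it is hidden, because $Y_2$ is then face up until $Y_1$ is revealed. So let $k\ge3$. The value $r^*$ satisfies $1-\frac{3r}{2}=\frac{1}{2(5-6L)}>0$, and hence $(1-\frac{3r}2)(3-4L)=\frac r2$. By Lemmas~\ref{lem:basic} and~\ref{lem:weights},
\begin{align*}
2^i\,\PP(\ALG=Y_i)&\ge(1-r)\big(1-2^iT_i\big)+\frac r2\Big(\frac1i+2^iT_i\Big)\\
&\ge 1-r+\frac{r}{2i}-\Big(1-\frac{3r}2\Big)\Big(6L-4+\frac{3-4L}{i}\Big)
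=1-r-\frac{3L-2}{5-6L}=\alpha.
\end{align*}

Summing \eqref{eq:point} and comparing with \eqref{eq:max} gives $\PP(\ALG\ge Y_i)\ge\alpha\,\PP(\max\DD\ge Y_i)$ for $i<k$. By \eqref{eq:stop}, the same holds for $i=k$. Both $\ALG$ and $\max\DD$ take values in $\{0,Y_1,\dots,Y_k\}$, so integrating their tail probabilities proves the theorem.
\end{proof}

The secant line is exact at ranks $1$ and $2$, so our estimates lose nothing in the worst case.

\begin{obs}
No choice of $r$ gives $\ALG^*_r$ a guarantee above $\alpha$. Indeed, the inequalities in Lemma~\ref{lem:basic} lose at most $w_k$. So for fixed $i$ and $k\to\infty$,
\[
2^i\,\PP(\ALG^*_r=Y_i)\longrightarrow q_i(r)=1-r+\frac r{2i}-\Big(1-\frac{3r}2\Big)\varphi(1/i),
\]
and $q_1(r^*)=q_2(r^*)=\alpha$. Take $k$ large, and let either $Y_1$ alone or both $Y_1$ and $Y_2$ be close to $1$, with all other values close to $0$. The two ratios approach $q_1(r)$ and $(2q_1(r)+q_2(r))/3$. The first has slope $3L-2>0$ in $r$ and the second has slope $4L-17/6<0$, so one of them is below $\alpha$ whenever $r\ne r^*$.
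\end{obs}

\begin{thebibliography}{99}

\bibitem{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{Proceedings of SODA}, 2014.

\bibitem{CCES20}
J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto.
The two-sided game of Googol and sample-based prophet inequalities.
In \emph{Proceedings of SODA}, pages 2066--2081, 2020. arXiv:1907.06001.

\bibitem{CCES22}
J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto.
The two-sided game of Googol.
\emph{Journal of Machine Learning Research}, 23(113):1--37, 2022.

\bibitem{D63}
E.~B. Dynkin.
The optimum choice of the instant for stopping a Markov process.
\emph{Soviet Mathematics Doklady}, 4:627--629, 1963.

\bibitem{EHLM17}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
Prophet secretary.
\emph{SIAM Journal on Discrete Mathematics}, 31(3):1685--1701, 2017.

\bibitem{F89}
T.~S. Ferguson.
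Who solved the secretary problem?
\emph{Statistical Science}, 4(3):282--289, 1989.

\bibitem{KS77}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the American Mathematical Society}, 83:745--747, 1977.

\bibitem{L26}
D.~Li.
Exact tightness for single-sample max-prob prophet secretary and the two-sided game of Googol.
arXiv:2611.40588, 2026.

\bibitem{NV23}
P.~Nuti and J.~Vondr\'ak.
Secretary problems: The power of a single sample.
In \emph{Proceedings of SODA}, 2023. arXiv:2208.09159.

\bibitem{W18}
J.~Wang.
The prophet inequality can be solved optimally with a single set of samples.
arXiv:1812.10563, 2018.

\end{thebibliography}

\end{document}
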